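# Sobolev regularity for the Hodge Laplacian: necessary and sufficient conditions on the exponent and the metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balci, Sil and Surnachev proved $W^{k,p(\cdot)}$ estimates for the Hodge Laplacian on a compact manifold with boundary, assuming that $p$ is log-Hölder continuous and that the metric is in $W^{k,\infty}$. We replace both hypotheses by necessary and sufficient conditions. For a Dini continuous metric and any Banach function space $X$, the estimates hold up to order $k$ if and only if the maximal operator is bounded on $X$ and $X'$ and the metric is a Sobolev multiplier of order $k$. The multiplier norm need not be small. We also prove the estimates for a class of metrics that may be discontinuous.

## 1. Introduction

We study the Hodge Laplacian $\Delta=d\delta+\delta d$ and the problem
$$\Delta\omega=\eta\ \text{ in }M,\qquad t\omega=t\varphi,\quad t\delta\omega=t\psi\ \text{ on }\partial M,\tag{1}$$
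together with its Hodge dual, the normal problem.

### Previous results

For smooth metrics and constant exponents the theory is classical [Sc, ISS]. The main theorem of Balci, Sil and Surnachev [BSS] treats log-Hölder exponents with $1<p_-\le p_+<\infty$. It gives $\omega,d\omega,\delta\omega\in W^{1,p(\cdot)}$ on $C^{1,1}$ manifolds, and $\omega\in W^{k,p(\cdot)}$ on $C^{k,1}$ manifolds.

The closest results I know for rougher geometry concern constant exponents.

- Monniaux [Mo] proves the $L^p$ Hodge decomposition on $C^1$ domains.
- Alberti and Capdeboscq [AC] treat Maxwell's equations with $W^{1,3+\varepsilon}$ coefficients.
- Bernard, Lan, Martino and Rivière [BLMR] and Lan [La] treat a Dirichlet problem for $\Delta$, and right inverses of $d+\delta$, for metrics in $L^\infty\cap W^{k,n/k}$.
- Maz'ya and Shaposhnikova [MS] developed elliptic regularity under Sobolev multiplier conditions with *small* norm. A small multiplier condition is also used for Dirac operators in [LF].

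On the function space side, Rutsky [Ru] showed that the Riesz transforms of $\mathbb R^n$ are bounded on a Banach function space $X$ exactly when the maximal operator is bounded on $X$ and $X'$.

### Setting

Let $M$ be a compact connected smooth manifold of dimension $n\ge2$, possibly with boundary. As in [BSS], forms may have any degree and may be twisted by the orientation bundle.

Call a smooth metric *cylindrical* if it is a product in some collar of $\partial M$. Fix a cylindrical metric $g_0$ of diameter at most $1/2$. Pointwise norms, $\nabla$, balls and measure refer to $g_0$. Let $\mathcal A_rf(x)$ be the average of $f$ over $B(x,r)\subset M$, and let $\mathcal Mf=\sup_r\mathcal A_r|f|$.

A *metric* is a measurable field $g$ of inner products with $C^{-1}g_0\le g\le Cg_0$. A $C^{k,1}$ manifold has a compatible smooth structure, so the hypothesis of [BSS] reads $g\in W^{k,\infty}$. The $L^2$ product and codifferential of $g$ are
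$$(u,v)=(Au,v)_0,\qquad \delta=A^{-1}\delta_0A,$$
where $A=A(x,g(x))$ is positive definite and smooth in its two arguments. The condition $tu=0$ means that $(du,\zeta)_0=(u,\delta_0\zeta)_0$ for all $\zeta$ smooth up to the boundary. It does not depend on the metric. The condition $nu=0$ means $t{*u}=0$.

A *Banach function space* is a Banach lattice ideal of measurable functions with the Fatou property and $L^\infty\subset X\subset L^1$. We normalize $\|1\|_X=1$ and write $X'$ for the associate space. We call $X$ **admissible** if $\mathcal M$ is bounded on both $X$ and $X'$. Put
$$|u|_m=\sum_{j\le m}|\nabla^ju|,\qquad \|u\|_m=\big\||u|_m\big\|_X,$$
and let $W^mX$ be the corresponding Sobolev space.

A bounded tensor field $b\in W^kX$ belongs to the **multiplier class** $\mathfrak M^k$ if
$$\big\||b|_k\,u\big\|_X\le C\|u\|_k\qquad\text{for all functions }u\in W^kX.\tag{2}$$
It belongs to $\mathfrak M^k_0$ if, for every $\varepsilon>0$,
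$$\big\||b|_k\,u\big\|_X\le\varepsilon\|u\|_k+C_\varepsilon\|u\|_0.\tag{3}$$

For every metric and either boundary condition, $L^2$ theory provides the projection $H$ onto the finite-dimensional space $\mathcal H$ of harmonic fields. It also provides the Green operator $G$, with $\Delta G=I-H$ and $HG=0$. We say that $(R_m)$ holds if, for both boundary conditions and all $\eta\in L^2\cap W^{m-1}X$,
$$\|G\eta\|_m+\|dG\eta\|_m+\|\delta G\eta\|_m+\|H\eta\|_m\le C\|\eta\|_{m-1}.$$

### New results

**Theorem A.** Let $X$ be a Banach function space, $g$ a Dini continuous metric, and $k\ge1$. The following are equivalent.

1. $(R_1),\dots,(R_k)$ hold.
2. $X$ is admissible and $g\in\mathfrak M^k$.

If $X\subset L^q$ for some $q\ge1$ with $q>n/k$, the equivalence holds for every continuous metric. In that case condition 2 says that $X$ is admissible and $g\in W^kX$.

**Theorem B.** Let $X$ be admissible and $k\ge1$. Assume that either

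- **(D)** $g$ is Dini continuous and $g\in\mathfrak M^k$, or
- **(C)** $g\in\mathfrak M^k_0$, with no continuity assumed.

Let $\eta,\varphi,d\varphi,\psi,d\psi\in X$, and suppose that $f=\eta-d\psi$ is orthogonal to $\mathcal H$. Then (1) has a unique solution with $H\omega=0$ and $\omega,d\omega,\delta\omega,d\delta\omega,\delta d\omega\in X$. For $1\le m\le k$, whenever the right side is finite,
$$\begin{aligned}
\|\omega\|_m&\le C\big(\|f\|_{\max(m-2,0)}+\|\varphi\|_m+\|\psi\|_{m-1}\big),\\
\|\delta\omega\|_m&\le C\big(\|f\|_{m-1}+\|\psi\|_m\big),\\
\|d\omega\|_m&\le C\big(\|f\|_{m-1}+\|d\varphi\|_m\big).
\end{aligned}$$
The Hodge projections are bounded on $W^mX$ for $0\le m\le k$. If $u\in X$, $tu=0$ and $du,\delta u\in W^{m-1}X$ with $1\le m\le k$, then
$$\|u-Hu\|_m\le C\big(\|du\|_{m-1}+\|\delta u\|_{m-1}\big).$$
The Hodge dual statements also hold. The constants depend on $X$ only through the two norms of $\mathcal M$ and the constants in (2) or (3).

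The main theorem of [BSS] is the special case $X=L^{p(\cdot)}$, with $p$ log-Hölder and $g\in W^{k,\infty}$. Admissible exponents can be discontinuous [Le, DHHR]. The next corollary gives explicit conditions on the geometry.

**Corollary C.** Let $1<p_-\le p_+<\infty$ and let $X=L^{p(\cdot)}$ be admissible. The conclusions of Theorem B hold in each of these cases.

1. $kp_->n$ and $g\in W^{k,p(\cdot)}$.
2. $p$ is continuous and $g\in W^{k,p(\cdot)}\cap W^{k,q}$ for some $q>\max(1,n/k)$.
3. $p$ is log-Hölder, $kp_+<n$, and $g\in W^{k,n/k}$.
4. $p$ is continuous, $M$ is replaced by the closure of a bounded Euclidean $C^{k,\gamma}$ domain, and $(1-\gamma)p<1$ on its boundary.

Section 9 shows that Dini continuity cannot in general be replaced by continuity in Theorem A. For non-Dini metrics outside the last part of that theorem, I give a sufficient condition but no characterization.

## 2. Preliminaries

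### Admissible spaces

Let $X$ be admissible. We use Rubio de Francia's construction [CMP]. For $0\ne f\in X$, the function $Rf=\sum_{j\ge0}(2\|\mathcal M\|)^{-j}\mathcal M^j|f|$ is an $A_1$ weight with controlled constant. It satisfies $|f|\le Rf$ and $\|Rf\|_X\le2\|f\|_X$. Define $R'$ on $X'$ in the same way.

**(F1)** $X\subset L^r$ for some $r>1$. This follows from the reverse Hölder inequality for $Rf$.

**(F2)** An operator bounded on $L^2(w)$ for all $w\in A_2$, with norm controlled by $[w]_{A_2}$, is bounded on $X$. Indeed, for such an operator $S$, take $w=R'h/Rf$. Cauchy–Schwarz gives $\int|Sf||h|\le C\int Rf\,R'h\le4C\|f\|_X\|h\|_{X'}$.

**(F3)** Each $u\in W^mX$ is a $W^{m,r}$ limit of smooth $u_i$ with $\|u_i\|_m\le C\|u\|_m$. To see this, mollify in charts, using one-sided kernels at the boundary. Then $|u_i|_m\le C\mathcal M|u|_m$.

### Potentials

For $f\ge0$ and $j\ge1$, put
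$$I_j^\tau f=\int_0^\tau r^{j-1}\mathcal A_rf\,dr,\qquad I_j=I_j^1.$$
Then $I_j^\tau f\le\tau^j\mathcal Mf$. Both $\|f\|_{L^1}$ and $\int\operatorname{dist}(\cdot,y)^{j-n}f(y)\,dy$ are at most $CI_jf$.

The inequality $\mathcal A_s\mathcal A_rf\le C\mathcal A_{2\max(r,s)}f$ gives $\mathcal A_sI_jf\le C\int_s^4r^{j-1}\mathcal A_rf\,dr$ for $s\le1$. Taking the supremum in $s$, or integrating in $s$, yields
$$\mathcal MI_jf\le CI_jf,\qquad I_1I_jf\le CI_{j+1}f.\tag{4}$$

Sobolev's integral representation, applied on coordinate balls intersected with the half-space, gives the following. For $u\in W^{m,1}$ and $1\le j\le m$, almost everywhere and for all $0<\tau\le1$,
$$|u|_{m-j}\le CI_j^\tau|u|_m+C\tau^{j-m}\mathcal A_\tau|u|.\tag{5}$$
In particular, $|u|_{m-j}\le CI_j|u|_m$.

### Smooth metrics

Until Section 7 we use the tangential boundary condition. Put $L^{1+}=\bigcup_{r>1}L^r$ and
$$E=\{du:\ u,du\in L^{1+},\ tu=0\},\qquad N=\{v\in L^{1+}:\delta_0v=0\}.$$
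Let $G_0,H_0,\mathcal H_0$ belong to $g_0$, and set
$$K_0=\delta_0G_0,\qquad J_0=dG_0,\qquad P_0=dK_0.$$

We use these classical facts [Sc, ISS].

- $G_0$ maps $W^{m,r}$ boundedly to $W^{m+2,r}$ for $1<r<\infty$.
- $P_0$ is the projection of $L^{1+}=E\oplus N$ onto $E$, and $\delta_0J_0=I-P_0-H_0$.
- The forms $K_0f$, $J_0f$ and $P_0f$ have zero tangential part.
- The closed forms with zero tangential part make up $E\oplus\mathcal H_0$.
- $(du,v)_0=(u,\delta_0v)_0$ whenever $u,du\in L^r$, $tu=0$ and $v,\delta_0v\in L^{r'}$.

**Lemma 1.** (a) Given $x_0\in M$, any continuous metric $g$ is a uniform limit of cylindrical metrics that agree with $g$ at $x_0$ and are Euclidean in a chart at $x_0$.

(b) If $X$ is admissible, then $P_0,K_0,J_0$ are bounded on $X$, for every choice of cylindrical $g_0$. If $b\in L^\infty\cap VMO$ is scalar and $\varepsilon>0$, then $[b,P_0]$ is the sum of an operator of norm at most $\varepsilon$ on $X$ and an operator with continuous kernel. In particular, it is compact.

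*Proof.* (a) Approximate $g$ by a smooth metric with constant coefficients $g(x_0)$ near $x_0$. In its normal collar this metric is $dr^2+h_r$. Replace $h_r$ by $h_{\phi(r)}$, where $0\le\phi(r)\le r$, $\phi=0$ near $0$, and $\phi(r)=r$ outside a short interval. Nothing changes near $x_0$.

(b) The double of $M$ is a smooth closed Riemannian manifold with a reflection $\sigma$. Extend forms oddly, by $-\sigma^*f$. Then $G_0$ is the restriction of the Green operator of the double. Thus $P_0,K_0,J_0$ come from pseudodifferential operators of order at most zero. They are bounded on $L^2(w)$ for $w\in A_2$, and the commutator has norm at most $C\|b\|_{BMO}$ there [ABKP]. By (F2), the same bounds hold on $X$.

Smooth functions are dense in VMO, so it remains to consider smooth $b$. The kernel of the commutator is then continuous off the diagonal and is $O(\operatorname{dist}(x,y)^{1-n})$. Cut it off smoothly at distance $\tau$. The part near the diagonal is dominated by $C\tau\mathcal M$, and the rest is continuous. ∎

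## 3. Multipliers

The next lemma uses Hedberg's splitting and pointwise arguments of the kind found in [MS].

**Lemma 2.** Let $X$ be admissible and $b\in\mathfrak M^k$. Put $V=1+|b|_k$ and $\rho=(\mathcal MV)^{1/k}$. Let $F$ be smooth near the closure of the graph of $b$. For $1\le j\le m\le k$ the following hold.

(a) $|F(\cdot,b)|_j\le C\rho^j$.

(b) $\rho^jI_j$ is bounded on $X$, and $\|\rho^j|u|_{m-j}\|_X\le C\|u\|_m$. Consequently $F(\cdot,b)\in\mathfrak M^m$, and multiplication by $F(\cdot,b)$ is bounded on $W^mX$.

(c) If $b\in\mathfrak M^k_0$, then $b\in VMO$ and $\|\rho^j|u|_{m-j}\|_X\le\varepsilon\|u\|_m+C_\varepsilon\|u\|_0$ for every $\varepsilon>0$.

*Proof.* Applying (5) to $b$ with $\tau=1/\rho(x)$ gives $|b|_j\le C\rho^j$. The chain rule gives (a).

Let $\kappa(\tau)$ be the norm of $VI_k^\tau$ on $X$. For $f\ge0$ supported in a chart and small $\tau$, put
$$w=\int_0^\tau r^{k-1}\phi_r*f\,dr.$$
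Here $\phi_r=r^{-n}\phi(\cdot/r)$, and $0\le\phi\in C_c^\infty$ equals one on a large ball. Then $I_k^\tau f\le Cw$, and $|w|_i\le C\tau^{k-i}\mathcal Mf$ for $i<k$.

The derivatives of $w$ of order $k$ are convolutions of $f$ with $\int_0^\tau(\partial^\gamma\phi)_r\,dr/r$. Since $\partial^\gamma\phi$ has mean zero, these are Calderón–Zygmund operators, uniformly in $\tau$. Hence $\|w\|_k\le C\|f\|_X$ by (F2).

Inserting $w$ in (2) and using a partition of unity shows that $\kappa(\tau)<\infty$ for small $\tau$. Since $V\in X$, this holds for all $\tau$. Under (3) we get $\kappa(\tau)\le C\varepsilon+C_\varepsilon\tau^k$, so $\kappa(\tau)\to0$ as $\tau\to0$.

On $B=B(x,s)$, $s\le1$, we have $I_j^{4s}1_B\ge cs^j$. We also have $\mathcal M(U1_B)\ge c\mathcal A_sU(x)$ on $B$, for any $U\ge0$. Therefore
$$s^j\mathcal A_sU(x)\le C\|UI_j^{4s}\|_{X\to X}.\tag{6}$$

Fix $\sigma\le1$. For $s\le\sigma$, splitting the integral at $r=s$ gives
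$$I_k^\tau f(x)\le s^k\mathcal Mf(x)+C\inf_{B(x,s)}I_k^{2\tau}f.$$
Multiply by $\mathcal A_sV(x)$ and use (6):
$$\mathcal A_sV\cdot I_k^\tau f\le C\kappa(4\sigma)\mathcal Mf+C\mathcal M(VI_k^{2\tau}f).$$
For $s>\sigma$ the left side is at most $C_\sigma\tau^k\mathcal Mf$. Taking the supremum in $s$,
$$\|\rho^kI_k^\tau\|_{X\to X}\le C\kappa(4\sigma)+C\kappa(2\tau)+C_\sigma\tau^k.$$
For $j<k$ and $\theta>0$, splitting at $r=\theta/\rho(x)$ gives
$$\rho^jI_j^\tau f\le\theta^j\mathcal Mf+\theta^{j-k}\rho^kI_k^\tau f.$$
These two estimates, (5) and the Leibniz rule prove (b).

Under (3), let first $\tau$ and then $\sigma,\theta$ tend to zero. We obtain $\|\rho^jI_j^\tau\|_{X\to X}\to0$, and (5) gives the estimate in (c). Finally, (6) shows that $s\mathcal A_s\rho\to0$ uniformly as $s\to0$. Since $|\nabla b|\le C\rho$, Poincaré's inequality gives $b\in VMO$. ∎

## 4. The Hodge projection for VMO metrics

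Define $T=I+(A-I)P_0$. Thus $T(e+c)=Ae+c$ for $e\in E$ and $c\in N$.

**Proposition 3.** If $g\in VMO$, then $T$ is invertible on every admissible $X$. Hence $L^{1+}=E\oplus\ker\delta$, and the projection onto $E$,
$$P=P_0T^{-1}A,$$
is bounded on $X$.

We use compact commutators, as in Iwaniec and Sbordone [IS], and localize in the values of $g$ as well as in $x$.

*Proof.* The pairs $(x,g(x))$ lie in a compact subset $\mathcal K$ of the bundle of inner products. For $z=(x,\gamma)\in\mathcal K$, choose a cylindrical metric $g_z$ with $g_z(x)=\gamma$. Denote its operators by $A_z,P_z,T_z$. By Lemma 1, $T_z$ is invertible on $X$, with
$$T_z^{-1}=I+(I-A_z)P_zA_z^{-1}.$$
Consider the neighbourhood of $z$
$$U_z=\Big\{(y,\gamma'):\ |A(y,\gamma')-A_z(y)|<\big(2\|P_0\|\,\|T_z^{-1}\|\big)^{-1}\Big\}.$$
Take a finite smooth partition of unity $\theta_i$ on $\mathcal K$ subordinate to sets $U_{z_i}$. The functions $\chi_i(x)=\theta_i(x,g(x))$ belong to $L^\infty\cap VMO$ and sum to one.

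Let $B_i=A$ where $\chi_i\ne0$, and $B_i=A_{z_i}$ elsewhere. Then $S_i=I+(B_i-I)P_0$ is invertible, by a Neumann series around $T_{z_i}$. Moreover,
$$\chi_iT=\chi_iS_i=S_i\chi_i+(B_i-I)[\chi_i,P_0].$$
Consequently
$$\sum_iS_i^{-1}\chi_iT=I+\sum_iS_i^{-1}(B_i-I)[\chi_i,P_0].\tag{7}$$
The last sum is compact, so $T$ is semi-Fredholm. The same holds along the path $g_t=(1-t)g_0+tg$, whose operators depend continuously on $t$ and start at $I$. Thus $T$ is Fredholm of index zero on every admissible space.

On $L^2$, the equation $Ae+c=0$ implies $(Ae,e)_0=0$. So $T$ is injective, and hence invertible, on $L^r$ for $r\ge2$. For $1<r<2$ its range is closed and contains $L^2$, so it is again invertible. By (F1), $T$ is injective on $X$, and therefore invertible.

To track the constant, note that (7) and Lemma 1(b) give $\|v\|_X\le C\|Tv\|_X+C\|v\|_{L^1}$. Also $\|v\|_{L^1}\le C\|Tv\|_{L^r}\le C\|Tv\|_X$. The neighbourhoods $U_z$, the exponent $r$ and these constants can all be chosen to depend on $X$ only through the two norms of $\mathcal M$. ∎

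## 5. The a priori estimate

The following pointwise bound takes the place of smallness of the multiplier norm. Its proof is a form of Levi's freezing method.

**Lemma 4.** Let $g$ be Dini continuous. If $u,Au\in W^{1,r}$ for some $r>1$ and $tu=0$, then
$$\mathcal Mu\le CI_1(|du|+|\delta u|)+C\|u\|_{L^1}.$$

*Proof.* Let $v=\chi u$ be supported in a chart, and let $x$ be an interior Lebesgue point of $v$. Make a linear change of coordinates, preserving the half-space, after which $g(x)$ is Euclidean. These changes and their inverses are bounded uniformly in $x$.

Write the $L^2$ product of $g$ as $\int\langle a\,\cdot,\cdot\rangle\,dy$. Then $a(x)=I$ and $\delta_e(av)=a\delta v$, where $\delta_e$ is the Euclidean codifferential.

In a boundary chart, let a tilde denote odd extension. It commutes with $\delta_e$, because normal components are extended evenly. It commutes with $d$ on $v$, because $tv=0$. In an interior chart no extension is needed. If $\Gamma$ is the fundamental solution of $-\sum\partial_j^2$, then
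$$\tilde v=\delta_e\big(\Gamma*\widetilde{dv}\big)+d\big(\Gamma*\widetilde{a\delta v}\big)+d\delta_e\big(\Gamma*\widetilde{(I-a)v}\big).$$
Convolve with a mollifier $\phi_\varepsilon$ and evaluate at $x$. For $j=1,2$ we have $|\nabla^j(\Gamma*\phi_\varepsilon)(z)|\le C|z|^{2-n-j}$, uniformly in $\varepsilon$. Let $\varepsilon\to0$ and sum over a partition of unity. This gives
$$|u|\le CI_1(|du|+|\delta u|)+C\int_0^1\varpi(s)\,\mathcal A_s|u|\,\frac{ds}s.$$
Here $\varpi$ is an increasing Dini modulus for $g$, enlarged so that $\varpi(s)\ge s$. The enlargement absorbs the cutoff errors.

Let $\mathcal Nf=C\int_0^\tau\varpi(s)\mathcal A_sf\,ds/s$. We have shown that
$$|u|\le w+\mathcal N|u|,\qquad w=CI_1(|du|+|\delta u|)+C_\tau\|u\|_{L^1}.$$
By (4), $\mathcal Mw\le C_1w$ with $C_1$ independent of $\tau$. By the Dini condition we can therefore choose $\tau$ so that $\mathcal Nw\le w/2$ and $\|\mathcal N\|_{L^1\to L^1}\le1/2$. Iteration gives $|u|\le2w$, and so $\mathcal Mu\le2C_1w$. ∎

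**Proposition 5.** Let $X$ be admissible and assume (D) or (C). If $1\le m\le k$, $u\in W^mX$ and $tu=0$, then
$$\|u\|_m\le C\big(\|du\|_{m-1}+\|\delta_0Au\|_{m-1}+\|u\|_0\big).\tag{8}$$

*Proof.* Apply Lemma 2 to $b=g$. In both cases $g\in VMO$ and $Au\in W^mX$. Put
$$U=|du|_{m-1}+|\delta_0Au|_{m-1},\qquad Z=\sum_{j=1}^m\rho^j|u|_{m-j}.$$

*Tangential derivatives.* For a smooth vector field $Y$ tangent to $\partial M$, define
$$L_Yv=d\,i_Yv+i_Ydv,\qquad L'_Yv=-\delta_0(Y^\flat\wedge v)-Y^\flat\wedge\delta_0v.$$
Both differ from $\nabla_Y$ by smooth terms of order zero. The Lie derivative $L_Y$ commutes with $d$ and preserves the condition $tv=0$. The operator $L_Y'$ commutes with $\delta_0$.

Given such fields $Y_1,\dots,Y_m$, set
$$e=d\,i_{Y_1}L_{Y_2}\cdots L_{Y_m}u\in E,\qquad c=-\delta_0\big(Y_1^\flat\wedge L'_{Y_2}\cdots L'_{Y_m}Au\big)\in N.$$
Write $u_Y=\nabla_{Y_1}\cdots\nabla_{Y_m}u$. The commutation rules and Lemma 2(a) give
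$$|e-u_Y|+|c-Au_Y|\le C(U+Z).$$
Since $e=P(e-A^{-1}c)$, Proposition 3 gives $\|u_Y\|_X\le C\|U+Z\|_X$. This controls all derivatives of order $m$ in the interior, and the purely tangential ones near the boundary.

*Normal derivatives.* Use collar coordinates, and write $i_n=i_{\partial_n}$. Every form $\xi$ satisfies $\xi=dx^n\wedge i_n\xi+i_n(dx^n\wedge\xi)$. Pairing this with $A\xi$ gives
$$|\xi|\le C\big(|dx^n\wedge\xi|+|i_nA\xi|\big).$$
For $|\gamma|=m-1$, apply $\partial^\gamma$ to $du$ and to $\delta_0Au$, and take $\xi=\partial_n\partial^\gamma u$. We obtain
$$|\partial_n\partial^\gamma u|\le C\sum_{l<n}|\partial_l\partial^\gamma u|+C(U+Z).$$
Induction on the number of normal derivatives yields
$$\|u\|_m\le C\|U\|_X+C\|Z\|_X.\tag{9}$$

*The remainder.* Under (C), Lemma 2(c) lets us absorb $Z$.

Under (D), apply (5) with $\tau=\theta/\rho(x)$, where $0<\theta<1$:
$$Z\le C\theta\,\mathcal M|u|_m+C_\theta\,\rho^m\mathcal Mu.$$
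Lemma 4, (5) and (4) give $\mathcal Mu\le CI_mU+C\|u\|_{L^1}$. By Lemma 2(b),
$$\|Z\|_X\le C\theta\|u\|_m+C_\theta\big(\|U\|_X+\|u\|_0\big).$$
Choose $\theta$ small and insert this in (9). ∎

## 6. Proof of Theorem B

**Step 1: the smooth operators.** Estimate (8) applies to $g_0$ at every order. For smooth $f$, apply it to $P_0f$, and then to $K_0f$ and $J_0f$. Using $\delta_0P_0f=\delta_0f$ and Lemma 1, we get
$$\|P_0f\|_m+\|K_0f\|_{m+1}+\|J_0f\|_{m+1}\le C\|f\|_m\qquad(m\ge0).\tag{10}$$
By (F3), the classical $L^r$ theory and the Fatou property, (10) extends to all $f\in W^mX$.

**Step 2: the projection $P$.** Let $1\le m\le k$. By Lemma 2 and (10), $T$ is bounded on $W^mX$. For $v\in W^mX$, the form $u=P_0v$ satisfies
$$du=0,\qquad tu=0,\qquad\delta_0Au=\delta_0Tv.$$
Propositions 3 and 5 give $\|u\|_m\le C\|Tv\|_m$. Since $v=Tv-(A-I)u$, we obtain $\|v\|_m\le C\|Tv\|_m$.

Each metric $g_t=(1-t)g_0+tg$ satisfies the same hypothesis as $g$. The associated operators $T_t$ are therefore bounded below on $W^mX$. They are norm continuous in $t$, by Lemma 2 applied to $\partial_tA(x,g_t)$. Since $T_0=I$, stability of the index shows that $T$ is invertible on $W^mX$. Thus $P$ is bounded there.

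**Step 3: harmonic fields and potentials.** Closed forms with zero tangential part make up $E\oplus\mathcal H_0$, so $\mathcal H=(I-P)\mathcal H_0$. This holds whether harmonic fields are taken in $L^2$ or in $L^{1+}$. Hence $\mathcal H$ lies in $W^kX$ and in every $L^q$ with $q<\infty$. By (F1), $H$ maps $X$ boundedly into $W^kX$.

Integration by parts gives $HP=0$ and $H\delta=0$, and clearly $PH=0$. Thus $Q=I-P-H$ is a projection, bounded on $W^mX$ for $m\le k$. Define
$$K=QK_0P,\qquad J=PA^{-1}J_0AQ.$$
By (10), both map $W^{m-1}X$ boundedly to $W^mX$ for $1\le m\le k$. They satisfy
$$dK=P,\quad\delta K=0,\quad tKf=0,\qquad Jf\in E,\quad\delta J=Q.\tag{11}$$
Only the last identity needs comment. The form $AQf$ lies in $N$. It is $g_0$-orthogonal to each $h_0\in\mathcal H_0$, as one sees by writing $h_0=Ph_0+(I-P)h_0$. Hence $\delta_0J_0AQ=AQ$. Since $\delta(I-P)=0$, this gives $\delta J=Q$.

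If $u,du,\delta u\in L^{1+}$ and $tu=0$, then (11) shows that $u-Kdu-J\delta u$ is a harmonic field. Therefore
$$u=Hu+Kdu+J\delta u.\tag{12}$$
This proves the Gaffney inequality in Theorem B.

**Step 4: the boundary problem.** Put
$$\alpha=Q\psi+Kf,\qquad\beta=(I-P)d\varphi+Jf,\qquad\omega=Q\varphi+K(\beta-d\varphi)+J\alpha.$$
We have $Q\alpha=\alpha$ and $\beta-d\varphi\in E$. So (11) gives $\delta\omega=\alpha$, $d\omega=\beta$, and
$$d\alpha+\delta\beta=d\psi+Pf+Qf=\eta.$$
Also $t(\omega-\varphi)=0$, $t(\alpha-\psi)=0$ and $H\omega=0$. The three estimates follow from these formulas and the mapping properties of $P,Q,K,J$.

For uniqueness, suppose that the data vanish. Then $d\delta\omega\in E$ and $\delta d\omega\in\ker\delta$ sum to zero, so both vanish. Applying (12) to $d\omega$, to $\delta\omega$ and then to $\omega$ gives $\omega=0$.

Finally, the Hodge star preserves $W^mX$ by Lemma 2, which gives the dual statements. ∎

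Applying Theorem B to the data $(\eta-H\eta,0,0)$ proves 2 ⇒ 1 in Theorem A. If $X\subset L^q$ with $q>n/k$, then $W^kX$ embeds in a Hölder space. In that case $\mathfrak M^k=W^kX$, and Dini continuity follows from condition 2.

## 7. Admissibility is necessary

**Proposition 6.** If $g$ is continuous and $(R_1)$ holds, then $X$ is admissible.

This is an analogue of Rutsky's theorem [Ru]. We give a direct proof.

*Proof.* **Step 1: reduction to a locally flat metric.** By $(R_1)$, the projection $P=d\delta G$ is bounded in the norm of $X$ on $L^2\cap X$. Fix $x_0$, and choose a cylindrical metric $g'$ close to $g$ as in Lemma 1(a). Denote its operators by $A'$ and $P'$, and put $B=A^{-1}A'-I$.

Since $A'(f-P'f)\in N$, we have $P(I+B)(f-P'f)=0$. Hence
$$P'=(I+PB)^{-1}P(I+B).$$
When $\|B\|_\infty$ is small, the Neumann series converges in both $L^2$ and $X$. Thus $P'$ is bounded in the norm of $X$ on bounded forms. Since $P'$ is symmetric for $g'$, the same holds for $X'$.

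**Step 2: a square function inequality.** In the Euclidean chart at $x_0$, let $Sf$ be minus the $dx^n$ component of $P'(f\,dx^n)$. By the doubling construction, its kernel off the diagonal is
$$\Gamma_{nn}(x-y)+\Gamma_{nn}(x-y^*)+O(1),\qquad\Gamma_{nn}(z)=c_n\frac{(n-1)z_n^2-|z'|^2}{|z|^{n+2}},$$
with $c_n>0$. Here $y^*$ is the reflected point. The reflected term is absent if $x_0$ is interior.

Call $D$ a *cell* if it is the intersection of $M$ with a small coordinate cube near $x_0$, of side $\ell$, and $|D|\ge c\ell^n$ for a fixed small $c$. Put $\tilde D=D+3\ell e_n$. On $D\times\tilde D$ and $\tilde D\times D$, the first term of the kernel is at least $c'\ell^{-n}$ and the reflected term is positive. Hence, for bounded $f\ge0$ supported in $D$,
$$Sf\ge c\langle f\rangle_D\ \text{ on }\tilde D,\qquad S1_{\tilde D}\ge c\ \text{ on }D,$$
where $\langle f\rangle_D$ is the average over $D$.

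Krivine's theorem [LT, Theorem 1.f.14] states that a bounded operator between Banach lattices satisfies
$$\Big\|\Big(\sum|Sf_i|^2\Big)^{1/2}\Big\|\le K_G\|S\|\,\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|.$$
Apply it twice, with the closure of $L^\infty$ in $X$ as the domain. For finitely many cells and bounded $f_D\ge0$ supported in $D$, we obtain
$$\Big\|\Big(\sum\langle f_D\rangle_D^2\,1_D\Big)^{1/2}\Big\|_X\le C\Big\|\Big(\sum f_D^2\Big)^{1/2}\Big\|_X.\tag{13}$$

**Step 3: the maximal operator.** Let $\mathcal F$ be a finite family of cells from one dyadic grid, and let $0\le h\in X'$. Select the maximal cells of $\mathcal F$. Inside each selected cell, select the maximal cells on which the average of $h$ more than doubles, and repeat. Call the resulting family $\mathcal S$.

For $D\in\mathcal S$, let $O_D$ be $D$ with the smaller selected cells removed. These sets are disjoint, $|O_D|\ge|D|/2$, and
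$$\mathcal M_{\mathcal F}h:=\max_{D\in\mathcal F}\langle h\rangle_D1_D\le2\sum_{D\in\mathcal S}\langle h\rangle_D1_{O_D}.$$
For bounded $\phi\ge0$, put
$$\Theta\phi=\Big(\sum_{D\in\mathcal S}\big(\operatorname*{ess\,inf}_D\phi\big)^21_D\Big)^{1/2}.$$
Taking $f_D=\phi1_{O_D}$ in (13) gives $\|\Theta\phi\|_X\le C\|\phi\|_X$.

Given a bounded $f\ge0$, let $a_D=\langle f1_{O_D}\rangle_D$ and $\phi=(\sum_{\mathcal S}a_D^21_D)^{1/2}$. By (13), $\|\phi\|_X\le C\|f\|_X$. If $D_1\subset D_2\subset\cdots$ are the selected cells containing $x$, then
$$(\Theta\Theta\phi)(x)^2\ge\sum_{i\le j\le l}a_{D_l}^2=\sum_l\frac{l(l+1)}2a_{D_l}^2\ge\frac12\Big(\sum_la_{D_l}\Big)^2.$$
The last step is Cauchy–Schwarz. Hence $\|\sum_{\mathcal S}a_D1_D\|_X\le C\|f\|_X$, and
$$\int f\,\mathcal M_{\mathcal F}h\le2\int h\sum_{\mathcal S}a_D1_D\le C\|h\|_{X'}\|f\|_X.$$
So $\mathcal M_{\mathcal F}$ is bounded on $X'$, uniformly in $\mathcal F$. The Fatou property removes the restriction to finite families.

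Every small ball near $x_0$ lies in a cell of comparable measure from one of $3^n$ dyadic grids. Finitely many such neighbourhoods cover $M$, and averages over large balls are at most $C\|h\|_{L^1}$. Thus $\mathcal M$ is bounded on $X'$. Exchanging $X$ and $X'$ in Steps 2 and 3 shows that it is bounded on $X''=X$. ∎

## 8. The multiplier condition is necessary

Assume $(R_1),\dots,(R_k)$, in either setting of Theorem A. By Proposition 6, $X$ is admissible.

A *test solution* is a function $h=Gf$, for the Dirichlet or the Neumann condition, where $f$ is a smooth function with $Hf=0$. Every test solution is $C^1$ on $M$.

- In the Dini case this is known: weak solutions of $\operatorname{div}(a\nabla h)\in L^\infty$, with $a$ elliptic and Dini continuous, are $C^1$ up to a smooth boundary carrying zero Dirichlet or conormal data [DEK, DLK].
- In the other case, $(R_k)$ gives $dh\in W^kX\subset C^\alpha$ for some $\alpha>0$.

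**Lemma 7.** At each $x_0\in M$ there are test solutions $h_1,\dots,h_n$ with linearly independent differentials.

*Proof.* We treat a boundary point. At an interior point, omit the reflections.

Choose half-space coordinates with $x_0=0$ and $g(0)=I$, and put $a=\sqrt{\det g}\,g^{-1}$. Extend $a$ by $a(x)=\sigma a(\sigma x)\sigma$, where $\sigma$ reflects $x_n$. For small $r$, put $B_j=B(0,2^{-j}r)$ and $\tau_j=\sup_{B_j}|a-I|$, for $j\ge-1$. Write $[F]_j$ for the root mean square of $F$ on $B_j$.

*Construction.* Solve $\operatorname{div}(a\nabla v_i)=0$ in $B_{-1}$ with boundary values $x_i$. The energy estimate gives $[\nabla v_i-e_i]_0\le C\tau_{-1}$. The function $v_i$ is even in $x_n$ for $i<n$, and odd for $i=n$. Accordingly, let $\mathcal V=W^{1,2}(M)$ for $i<n$, and $\mathcal V=W_0^{1,2}(M)$ for $i=n$.

Take a cutoff $\chi$ supported in $B_{-1}$ and equal to one on $B_0$. The functional $\zeta\mapsto(d(\chi v_i),d\zeta)$ annihilates every $\zeta\in\mathcal V$ that vanishes outside $B_0$. By Hahn–Banach, it is a limit in $\mathcal V^*$ of functionals $(f,\cdot)$ with $f$ smooth and zero on $B_0$. If $\mathcal V$ contains the constants, the functional annihilates them, so we may also arrange $Hf=0$.

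The differentials of the corresponding test solutions converge to $d(\chi v_i)$ in $L^2$. After reflection, we therefore have test solutions $h_i$ that solve $\operatorname{div}(a\nabla h_i)=0$ in $B_0$ and satisfy $[\nabla h_i-e_i]_0\le1/(4n)$, provided $r$ is small.

The boundary conditions give $\partial_nh_i(0)=0$ and $\partial_ih_n(0)=0$ for $i<n$. Hence the reflected gradients are continuous at $0$. In the second setting they are Hölder continuous at $0$.

*Independence.* We use Campanato's iteration. Let $\xi_0$ be a unit vector and $h=\sum_i(\xi_0)_ih_i$. Suppose that
$$[\nabla h-\xi_j]_j\le\varepsilon_j|\xi_j|,\qquad\varepsilon_j\le1/4.$$
This holds for $j=0$ with $\varepsilon_0=1/4$. Let $v$ be the Euclidean harmonic replacement of $h$ in $B_j$, and put $\xi_{j+1}=\nabla v(0)$. The energy estimate and Dirichlet's principle give
$$[\nabla h-\nabla v]_j\le\tau_j[\nabla h]_j,\qquad[\nabla v-\xi_j]_j\le\varepsilon_j|\xi_j|.$$
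Expansion in homogeneous harmonic polynomials then gives
$$|\xi_{j+1}|\ge(1-\varepsilon_j)|\xi_j|,\qquad[\nabla v-\xi_{j+1}]_{j+1}\le\tfrac12\varepsilon_j|\xi_j|.$$
So the induction continues with $\varepsilon_{j+1}=\frac23\varepsilon_j+C\tau_j$, which is at most $1/4$ if $r$ is small. We obtain
$$[\nabla h]_j\ge\tfrac34\prod_{i<j}(1-\varepsilon_i).$$

In the Dini case $\sum\tau_j<\infty$, so $\sum\varepsilon_j<\infty$ and $\nabla h(0)\ne0$. In the second setting $\varepsilon_j\to0$. The lower bound then rules out $[\nabla h]_j=O(2^{-j\alpha})$, so again $\nabla h(0)\ne0$. Since $\xi_0$ was arbitrary, the differentials are independent. ∎

**End of the proof of Theorem A.** We show by induction on $m\le k$ that $g\in\mathfrak M^m$ and that $dh\in\mathfrak M^m$ for every test solution $h$. This is clear for $\mathfrak M^0=L^\infty$.

Assume it for $m-1$. Let $b$ be one of the forms $dh$, $*dh$ or $*1$. By Lemma 2, $b\in\mathfrak M^j$ for all $j<m$. For a smooth function $u$, the form $v=ub$ satisfies $tv=0$ or $nv=0$. We have
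$$d(u\,dh)=du\wedge dh,\qquad\delta(u\,dh)=uf-\langle du,dh\rangle_g,\qquad\delta(*u)=\pm{*du}.$$
These formulas, their Hodge duals and the induction hypothesis give
$$\|v\|_{m-1}+\|dv\|_{m-1}+\|\delta v\|_{m-1}\le C\|u\|_m.$$
The three forms on the left are bounded, so the $L^2$ identity $v=Hv+\delta G\,dv+dG\,\delta v$ applies. By $(R_m)$,
$$\|ub\|_m\le C\|u\|_m.$$
In particular $b\in W^mX$. The Leibniz rule gives
$$|u|\,|b|_m\le C|ub|_m+C\sum_{j<m}|b|_j\,|u|_{m-j}.$$
Since $b\in\mathfrak M^j$ for $j<m$, this proves (2) at order $m$ for smooth $u$. By (F3) and the Fatou property, $b\in\mathfrak M^m$.

Near $x_0$, let $W$ be the matrix whose columns are the coordinate gradients of the functions in Lemma 7. It is continuous and invertible there. We have shown that $W$, $aW$ and $\sqrt{\det g}$ locally belong to $\mathfrak M^m$. By Lemma 2, so does
$$g=\sqrt{\det g}\;W(aW)^{-1}.$$
A partition of unity gives $g\in\mathfrak M^m$. This completes the induction. ∎

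## 9. Corollary C and two examples

*Proof of Corollary C.* Case 1 follows from the embedding of $W^{k,p_-}$ in a Hölder space.

In case 2, $g$ is Hölder continuous, so it suffices to prove (2) locally. Work on a patch where $p_1\le p\le p_2$ and $p_2-p_1$ is small. If $kp_1>n$, use $W^{k,p_1}\subset L^\infty$. Otherwise $p_2<q$ and $W^{k,p_1}\subset L^s$, where $1/s=1/p_2-1/q$. Hölder's inequality gives (2).

In case 3, use the embedding $W^{k,p(\cdot)}\subset L^{p^*(\cdot)}$, with $1/p^*=1/p-k/n$ [DHHR]. Split $|g|_k$ into a bounded part and a part that is small in $L^{n/k}$. Hölder's inequality gives (3).

In case 4, take a $C^{k,\gamma}$ diffeomorphism $\Phi$ from a smooth manifold onto the closed domain. Mollifying at a small multiple of the distance to the boundary, we may assume
$$|\nabla^{k+1}\Phi|\le C\operatorname{dist}(\cdot,\partial M)^{\gamma-1}.$$
On a small boundary patch we have $(1-\gamma)p_2<1$, and the trace theorem gives $\sup_s\|u(\cdot,s)\|_{L^{p_2}}\le C\|u\|_{W^{1,p_1}}$. Integrating in $s$ shows that $\|x_n^{\gamma-1}u\|_{L^{p_2}}\le C\|u\|_{W^{1,p_1}}$. Hence $D\Phi\in\mathfrak M^k$. By Lemma 2, the pulled-back Euclidean metric satisfies (D), and pull-back of forms is an isomorphism of the spaces $W^mX$ for $m\le k$. ∎

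**Example 1: large multiplier norms are allowed.** On the unit ball let $X=L^p$ with $1<p<n$, and let
$$g=\exp\big(L|x|\sin(1/|x|)\big)\,g_{\rm Eucl},\qquad L>0.$$
This metric is Hölder continuous and $|\nabla g|\le C_L/|x|$. Hardy's inequality gives $g\in\mathfrak M^1$, so Theorem B applies for every $L$.

Yet $g\notin W^{1,n}$, and $s\mathcal A_s|\nabla g|(0)$ tends to a positive multiple of $L$ as $s\to0$. Testing with cutoffs shows that the multiplier norm is at least $cL$ on every neighbourhood of the origin. So localization does not make it small.

**Example 2: continuity cannot replace Dini continuity.** This is a metric analogue of logarithmic examples for domains in [MS]. On the disc $r\le e^{-2}$ let $X=L^2$ and
$$g=\Big(1-\frac1{\log(1/r)}\Big)^2dr^2+r^2d\theta^2.$$
The metric is continuous and $|\nabla g|\le C/(r\log(1/r))$. The critical Hardy inequality gives $g\in\mathfrak M^1$.

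With $s=\log(r\log(1/r))$ we have $g=r^2(ds^2+d\theta^2)$. Thus $h=e^s\cos\theta=x_1\log(1/r)$ is harmonic away from the origin. It lies in $W^{1,2}$, so it is weakly harmonic across the origin. It does not lie in $W^{2,2}$.

For a cutoff $\chi$ equal to one near the origin, $\Delta(\chi h)$ is smooth, and so $(R_1)$ fails. The same example shows that $\mathfrak M^k_0$ cannot be replaced by $\mathfrak M^k$ in hypothesis (C).
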